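\documentclass[letterpaper,fontsize=11pt,DIV=10]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\SLC}{SLC}
\DeclareMathOperator{\SLT}{SLT}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Group}{\mathcal{G}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

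\begin{document}

\title{Subspace Restriction and Computational Sufficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reduction of the data is computationally sufficient for a collection of
estimators if each of them can be computed from it. Vu (2018) showed that
symmetry yields such reductions by orthogonal projection, and deduced that
single-linkage thresholding is sufficient for the Graphical Lasso, sparse PCA,
penalized Ising models and many other methods. How much machinery do these
results need? We prove each in a paragraph, by showing that the original and
reduced problems both restrict to a subspace on which they coincide. For
single-linkage, one random sign per cluster replaces the cut polytope, the
Gaussian arcsine identity and the theory of ultrametric matrices. The
conclusion is also stronger: every solution for the thresholded data solves
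the original problem. In addition, we correct a uniqueness clause in the
projection theorem and show that single-linkage thresholding is
computationally minimal.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An analyst who has settled on a list of procedures can ask which parts of the
data those procedures actually use. \citet{vu18a} made this precise under the
name \emph{computational sufficiency}. His main result, reduction by
projection (Theorem~2 and Corollary~2 there), gives three conditions under
which the input of a penalized estimator may be replaced by a projection of
it. His principal application (Theorem~3 there) concerns a large class of
$\ell_1$ penalized matrix estimators, and says that they need only the entries
that lie within single-linkage clusters.

This article gives simpler proofs of both results. They come from three
observations.
\begin{enumerate}
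\item The objectives for an input $x$ and for its projection $Qx$ agree on the
range of $Q$. So it is enough to restrict each problem separately to that
range.
\item Two of Vu's three conditions are a single condition, imposed once at $x$
and once at $Qx$. So one inequality restricts both problems.
\item Deleting the entries between the blocks of a partition is an average of
sign changes, whatever the partition. So we need no description of the convex
hull of an orbit.
\end{enumerate}

Section~\ref{sec:example} illustrates the argument and reviews earlier work,
and Section~\ref{sec:definitions} fixes the terminology. The projection
theorem is proved in Section~\ref{sec:reduction}. Its printed statement ends
with a clause on unique solutions, one equality of which is false in general;
we give a counterexample and conditions under which it holds.
Section~\ref{sec:single} proves the single-linkage theorem directly, and
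Section~\ref{sec:discussion} compares the proofs with the original ones. The
appendix treats two supplementary results that the main proofs do not use.

\section{A two-block example}
\label{sec:example}

Consider minimizing $A(\theta)-\ip{X}{\theta}+\lambda\norm{\theta}_1$ over
symmetric matrices, where $A$ is convex and unaffected by changing the signs
of variables. Split the variables into two groups and let $D=\diag(I,-I)$.
Then
\[
  \theta=\begin{bmatrix}\theta_{11}&\theta_{12}\\ \theta_{21}&\theta_{22}\end{bmatrix}
  \quad\Longrightarrow\quad
  \frac{\theta+D\theta D}{2}
  =\begin{bmatrix}\theta_{11}&0\\0&\theta_{22}\end{bmatrix},
\]
so deleting the off-diagonal blocks cannot increase $A$. If no entry of
$X_{12}$ exceeds $\lambda$ in magnitude, the deletion cannot increase the rest
of the objective either. We may therefore minimize over block-diagonal
matrices, and on those matrices the objective does not involve $X_{12}$. The
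proofs below follow this pattern.

\subsection{Exact thresholding, pinching, and earlier proofs}

For the Graphical Lasso, \citet{witten11} and \citet{mazumder12} derived the
block structure of the solution from the optimality conditions, and
\citet{tan15} identified the blocks as single-linkage clusters.
\citet{kuang17} found the analogous screening rule for the Ising model.
\citet{vu18a} treated all convex sign-invariant losses at once, and reduced
the input as well as the parameter. We know of no other proof at that level of
generality. The sequel \citep{vu18b} obtains a different reduction, penalized
least squares, assuming strong duality and a least element of the dual
feasible set in the group majorization order.

The ingredients used here are known. Deleting off-diagonal blocks is called
\emph{pinching}, and its representation as an average of unitary conjugates is
classical \citep{davis59,bhatia00}. Restricting an invariant convex program to
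a subspace by averaging is standard \citep[e.g.,][]{gatermann04}, and
\citet{lu12} obtain block-diagonal solutions in subspace clustering by
comparing a matrix with its pinching. From \citet{vu18a} we keep the support
function estimate \eqref{eq:descent} and the choice of a least-norm solution
in Corollary~\ref{cor:sufficient}. Everything that we borrow is proved where
it is used.

\section{Estimators and reductions}
\label{sec:definitions}

The definitions in this section are those of \citet{vu18a}. Let $\X$ be a
Euclidean space and $\M$ a collection of set-valued functions on $\X$.

\begin{definition}
A function $R$ on $\X$ is \emph{computationally sufficient} for $\M$ if there
is a set-valued $f$ such that, for all $T\in\M$ and $x\in\X$, the set
$f(T,R(x))$ is contained in $T(x)$ and is nonempty whenever $T(x)$ is. It is
\emph{computationally minimal} if, in addition, it is a function of every
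computationally sufficient reduction.
\end{definition}

An \emph{expofam-type estimator} is specified by a closed proper convex
function $A:\X\to\Real\cup\{+\infty\}$, its \emph{generator}, and a nonempty
closed convex set $C$, its \emph{penalty support set}. With the penalty
$h_C(\theta)=\sup_{z\in C}\ip{z}{\theta}$, the estimator is
$T(y)=\argmin F_y$, where
\begin{equation}
  \label{eq:objective}
  F_y(\theta)=A(\theta)-\ip{y}{\theta}+h_C(\theta)
  =A(\theta)+\sup_{w\in y-C}\ip{-w}{\theta}.
\end{equation}
We set aside the trivial case $A+h_C\equiv+\infty$, in which $T$ does not
depend on its input.

Throughout, $\Group$ is a group of orthogonal transformations of $\X$. The
generator is \emph{$\Group$-invariant} if $A(g\cdot\theta)=A(\theta)$ for all
$g\in\Group$ and $\theta\in\X$.

\section{Reduction by restriction}
\label{sec:reduction}

A projection that never increases a function allows us to minimize that
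function over the range of the projection.

\begin{lemma}
\label{lem:restriction}
Let $Q$ be an orthogonal projection with range $V$, and let
$F:\X\to\Real\cup\{+\infty\}$ satisfy $F(Q\theta)\le F(\theta)$ for all
$\theta$. Then
\[
  Q\argmin F=V\cap\argmin F=\argmin_V F.
\]
\end{lemma}
\begin{proof}
The first equality holds because $Q$ sends minimizers to minimizers in $V$ and
fixes those already there. The second holds because $\inf_V F=\inf_\X F$.
\end{proof}

\begin{theorem}[{\citealp[Theorem~2]{vu18a}}]
\label{thm:projection}
Let $T$ be an expofam-type estimator with a $\Group$-invariant generator and
penalty support set $C$, and let $x\in\X$. Suppose that an orthogonal
projection $Q$ satisfies
\begin{enumerate}
\item (averaging) $Qu\in\conv(\Group\cdot u)$ for every $u\in\X$,
\item (dual feasibility) $Q(x-C)\subseteq x-C$,
\item (dual invariance) $Q(x-C)\subseteq Qx-C$.
\end{enumerate}
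Then $QT(x)=QT(Qx)\subseteq T(x)\cap T(Qx)$.
\end{theorem}
\begin{proof}
Let $y$ be either $x$ or $Qx$. Since $Qy=Qx$, conditions 2 and 3 say that
$Q(y-C)\subseteq y-C$. Condition 1 gives $A(Q\theta)\le A(\theta)$, because
$A$ is convex and invariant. As $Q$ is self-adjoint,
\begin{equation}
  \label{eq:descent}
  F_y(Q\theta)=A(Q\theta)+\sup_{w\in Q(y-C)}\ip{-w}{\theta}\le F_y(\theta).
\end{equation}
By Lemma~\ref{lem:restriction}, $T(y)\supseteq QT(y)=\argmin_V F_y$, where $V$
is the range of $Q$. The last set is the same for both choices of $y$, because
$F_x=F_{Qx}$ on $V$.
\end{proof}

\subsection{Recovering a solution}

The projection may vary with $x$, so a solution has to be selected from
$T(Qx)$ without knowledge of $Q$.

\begin{corollary}[{\citealp[Corollary~2]{vu18a}}]
\label{cor:sufficient}
Let $\M$ consist of the expofam-type estimators with $\Group$-invariant
generators and penalty support set $C$. If for each $x$ the projection $Q_x$
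satisfies the conditions of Theorem~\ref{thm:projection}, then $R(x)=Q_xx$ is
computationally sufficient for $\M$.
\end{corollary}
\begin{proof}
Let $f(T,y)$ be the set of least-norm points of $T(y)$. It is nonempty
whenever $T(y)$ is, since $T(y)$ is closed. For $y\in\{x,Q_xx\}$, the
projection $Q_x$ maps $T(y)$ into itself and strictly shortens every vector
that it moves. So $f(T,y)$ is also the set of least-norm points of $Q_xT(y)$,
and Theorem~\ref{thm:projection} gives $f(T,Q_xx)=f(T,x)\subseteq T(x)$.
\end{proof}

\subsection{Unique solutions}

When $T(x)$ is a singleton, Theorem~\ref{thm:projection} reads
\begin{equation}
  \label{eq:singleton}
  QT(x)=QT(Qx)=T(x)\subseteq T(Qx).
\end{equation}
The last clause of Theorem~2 in \citet{vu18a} asserts that this inclusion is
an equality. That is immediate if $T(Qx)$ is also a singleton, for instance if
$A$ is strictly convex. It does not follow from the stated hypotheses alone.

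\begin{example}
Take $\X=\Real$, $\Group=\{\pm1\}$, $A=0$, $C=(-\infty,0]$, $x=-1$ and $Q=0$.
The three conditions hold, since $0$ belongs to $\conv\{u,-u\}$, to
$x-C=[-1,\infty)$ and to $Qx-C=[0,\infty)$. Here
$T(y)=\argmin_{\theta\ge0}(-y\theta)$. Thus $T(x)=\{0\}$, whereas
$T(Qx)=[0,\infty)$.
\end{example}

The clause is correct for all norm and seminorm penalties. This follows from
\eqref{eq:singleton} and the next result, proved in Appendix~\ref{sec:proofs}.

\begin{proposition}
\label{pro:even}
If $C=-C$ in Theorem~\ref{thm:projection}, then $T(Qx)\subseteq T(x)$.
\end{proposition}

\section{Single-linkage and random signs}
\label{sec:single}

Let $\X=\Sym_p$ be the space of symmetric $p\times p$ matrices, with
$\ip{X}{\theta}=\sum_{i,j}X_{ij}\theta_{ij}$ and
$\norm{\theta}_1=\sum_{i,j}\abs{\theta_{ij}}$. Call a generator
\emph{sign-invariant} if $A(D\theta D)=A(\theta)$ for every diagonal matrix
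$D$ with diagonal entries $\pm1$. For $\lambda\ge0$, let $\M_\lambda$ be the
collection of all expofam-type estimators with a sign-invariant generator and
penalty $\lambda\norm{\cdot}_1$. It contains the Graphical Lasso (with
$\theta$ the negative of the precision matrix), sparse PCA by Fantope
projection, and $\ell_1$ penalized maximum likelihood for the Ising model.

Given $X$, join distinct indices $i,j$ by an edge when $\abs{X_{ij}}>\lambda$.
The connected components of this graph are the \emph{single-linkage clusters}.
Let $\SLC_\lambda(\abs{X})$ be the matrix whose $(i,j)$ entry is $1$ if $i$
and $j$ share a cluster and $0$ otherwise. With $\circ$ the entrywise product,
\emph{single-linkage thresholding} is
\[
  \SLT_\lambda(X)=\SLC_\lambda(\abs{X})\circ X.
\]
The following theorem contains Theorem~3 of \citet{vu18a}. The identity for
$\lambda>0$, and with it the freedom to use any solution of the reduced
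problem, are additions.

\begin{theorem}
\label{thm:single}
Let $T\in\M_\lambda$, $X\in\Sym_p$ and $B=\SLC_\lambda(\abs{X})$. Then
\[
  B\circ T(X)\subseteq T(X),
  \qquad\text{and}\qquad
  T(B\circ X)=B\circ T(X)\quad\text{if }\lambda>0.
\]
For every $\lambda\ge0$, $\SLT_\lambda$ is computationally sufficient for
$\M_\lambda$, and hence for any subcollection, with $f(T,Y)=T(Y)$.
\end{theorem}
\begin{proof}
The map $\theta\mapsto B\circ\theta$ is the orthogonal projection onto the
space $V$ of matrices that vanish between clusters. Give each cluster an
independent uniform sign, and let $D$ be the diagonal matrix in which $D_{ii}$
is the sign of the cluster containing $i$. Then
$B\circ\theta=\mathbb{E}[D\theta D]$, so $A(B\circ\theta)\le A(\theta)$ by
convexity. Consequently, for all $Y$ and $\theta$,
\begin{equation}
  \label{eq:gap}
  F_Y(\theta)\ \ge\ F_Y(B\circ\theta)
  +\sum_{i,j:\,B_{ij}=0}\bigl(\lambda\abs{\theta_{ij}}-Y_{ij}\theta_{ij}\bigr).
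\end{equation}
For $Y=X$ the sum is nonnegative, since $\abs{X_{ij}}\le\lambda$ between
clusters. Lemma~\ref{lem:restriction} then gives
$T(X)\supseteq B\circ T(X)=\argmin_V F_X$. For $Y=B\circ X$ and $\lambda>0$
the sum is positive unless $\theta\in V$, so
$T(B\circ X)=\argmin_V F_{B\circ X}$. The identity follows because
$F_X=F_{B\circ X}$ on $V$. This proves sufficiency for $\lambda>0$, and for
$\lambda=0$ we have $B\circ X=X$.
\end{proof}

\subsection{Nonnegative off-diagonal entries}

The same signs handle the variant in Section~7.3 of \citet{vu18a}, where
$C=\{Z\in\Sym_p: Z_{ii}=0,\ Z_{ij}\le0\text{ for all }i,j\}$ and the clusters
are built from the edges with $X_{ij}>0$. Let $B$ be the corresponding
clustering matrix and $Q\theta=B\circ\theta$. Averaging holds as above. For
$Y\in\{X,QX\}$, the set $Y-C$ consists of the symmetric $W$ with
$W_{ii}=Y_{ii}$ and $W_{ij}\ge Y_{ij}$. Since $Y_{ij}\le0$ between clusters,
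$Q$ maps this set into itself. Thus Theorem~\ref{thm:projection} and
Corollary~\ref{cor:sufficient} apply.

\subsection{Minimality}

\citet{vu18a} left open whether the data can be reduced beyond
$\SLT_\lambda(X)$. For the full collection they cannot. The reason is that
each entry within a cluster appears in the optimality conditions of some
estimator; the proof is in Appendix~\ref{sec:proofs}.

\begin{proposition}
\label{pro:minimal}
For every $\lambda\ge0$, $\SLT_\lambda$ is computationally minimal for
$\M_\lambda$.
\end{proposition}

\section{Discussion}
\label{sec:discussion}

The original proof of the projection theorem starts from a separate theorem on
reducing the parameter space. It then carries solutions from $x$ to $Qx$, and
back, through several chains of inequalities between optimal values. Once dual
invariance is read as dual feasibility at $Qx$, the two inputs play the same
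role and only \eqref{eq:descent} is needed.

The saving is larger for single-linkage. Besides the projection theorem, its
corollary and a criterion for dual invariance, the argument of \citet{vu18a}
has four steps. It describes the convex hulls of orbits through the cut
polytope (Lemma~4 there). It places binary correlation matrices in that
polytope by the Gaussian arcsine identity (Proposition~2). It identifies those
matrices with binary ultrametric matrices, quoting a positive semidefiniteness
theorem (Lemma~5). Finally, it shows that single-linkage solves an
optimization problem over ultrametric matrices (Proposition~3). These facts
are of independent interest, but the proof of Theorem~\ref{thm:single} uses
none of them. It also dispenses with Theorem~\ref{thm:projection}, support
functions and least-norm selection. What remains is a finite average and
Lemma~\ref{lem:restriction}.

In both theorems, convexity and invariance serve only to give
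$A(Q\theta)\le A(\theta)$. The proofs therefore apply unchanged to closed
proper invariant generators that are merely quasiconvex.
Proposition~\ref{pro:minimal}, by contrast, relies on generators built for the
purpose. It does not determine the minimal reduction for a short list of
familiar estimators.

\appendix
\section{Proofs of the supplementary results}
\label{sec:proofs}

\subsection{Proof of Proposition \ref{pro:even}}
\begin{proof}
Inequality \eqref{eq:descent} with $y=x$ and the zero generator states that
$h_C(Q\theta)+\ip{x-Qx}{\theta}\le h_C(\theta)$. Since $h_C$ is even, applying
this to $-\theta$ as well lets us replace the inner product by its absolute
value. Together with $A(Q\theta)\le A(\theta)$, this gives
\[
  F_{Qx}(Q\theta)+\abs{\ip{x-Qx}{\theta}}\le F_{Qx}(\theta).
\]
If $\theta\in T(Qx)$, the inner product must therefore vanish, and
\[
  F_x(\theta)=F_{Qx}(\theta)=F_{Qx}(Q\theta)=F_x(Q\theta).
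\]
Theorem~\ref{thm:projection} gives $Q\theta\in T(x)$, so $\theta\in T(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:minimal}}
\begin{proof}
Let $R$ be computationally sufficient for $\M_\lambda$ and suppose that
$R(X)=R(Y)$. We must show that $\SLT_\lambda(X)=\SLT_\lambda(Y)$. It is enough
to prove that $X_{ij}=Y_{ij}$ whenever $i$ and $j$ share a cluster of $X$.
Indeed, the same then holds for the clusters of $Y$ by symmetry, so the two
graphs coincide and so do the retained entries.

Regard $\theta_{ij}=\theta_{ji}$ as one coordinate. If $A$ is sign-invariant,
differentiable and strongly convex, then $T$ is singleton-valued, and
sufficiency forces $T(X)=T(Y)=\{\hat\theta\}$. If also
$\hat\theta_{ij}\ne0$, then the partial derivatives of $F_X$ and $F_Y$ in that
coordinate exist and vanish at $\hat\theta$. Subtracting them gives
$X_{ij}=Y_{ij}$. So, for $i,j$ in one cluster of $X$, we need such a generator
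whose solution at $X$ has $\hat\theta_{ij}\ne0$.

The generator $\frac12\norm{\theta}^2$ has the solution $S$ with entries
$S_{uv}=\sign(X_{uv})(\abs{X_{uv}}-\lambda)_+$. This settles the case where
$ij$ is an edge. If $i=j$, take $\frac12\norm{\theta}^2-K\theta_{ii}$ with $K$
large. Otherwise let $e_1,\dots,e_m$ be the edges of a simple path from $i$ to
$j$. The function $\prod_{k=0}^m\tanh t_k$ has a bounded Hessian, so we may
fix $\varepsilon>0$ such that
\[
  \psi(t_0,\dots,t_m)=\sum_{k=0}^m t_k^2+\varepsilon\prod_{k=0}^m\tanh t_k
\]
is convex. For $K>0$, put
\[
  A_K(\theta)=\tfrac12\norm{\theta}^2
  +\psi(K\theta_{ij},\theta_{e_1},\dots,\theta_{e_m}).
\]
This generator is smooth and strongly convex. It is sign-invariant because
$\tanh$ is odd and each vertex of the cycle $ij,e_1,\dots,e_m$ lies on exactly
two of its edges.

On the hyperplane $\theta_{ij}=0$ the objective $F_X$ is separable and does
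not depend on $K$. Its unique minimizer $\theta^0$ there has
$\theta^0_{e_k}=S_{e_k}/2\ne0$. At $\theta^0$, the partial derivative of $A_K$
in $\theta_{ij}$ is
\[
  \varepsilon K\prod_{k=1}^m\tanh(S_{e_k}/2).
\]
For large $K$ its magnitude exceeds $2\abs{X_{ij}}+2\lambda$, which is a
Lipschitz constant in that coordinate for the rest of the objective. Then
$\theta^0$ does not minimize $F_X$ over $\Sym_p$, and hence
$\hat\theta_{ij}\ne0$.
\end{proof}

\end{document}
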